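\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\esslim}{\operatornamewithlimits{ess\,lim}}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\Div}{\operatorname{div}}

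\title{Resolution of periodic and homogeneous random entropy solutions of degenerate parabolic equations into traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that, in any dimension, a space-periodic entropy solution of an anisotropic degenerate parabolic equation approaches at large times a finite or countable sum of traveling waves, whose velocities are determined by the equation alone. The nonlinearities are merely continuous and no nondegeneracy is assumed. The result holds for all bounded spatially homogeneous random solutions and, for the standard classes of equations, for Besicovitch almost periodic data. We describe all limit profiles and give an exact condition for decay. In the periodic case we determine when a single wave suffices, and show that infinitely many waves can occur.
\end{abstract}

\section{Introduction}\label{sec1}

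This paper concerns bounded solutions of the degenerate parabolic equation
\begin{equation}\label{eq}
\cN(u)\doteq u_t+\Div_x\varphi(u)-D_x^2\cdot A(u)=0
\end{equation}
in $\Pi=\R_+\times\R^n$, where $D_x^2\cdot A=\sum_{i,j}\partial_{x_i}\partial_{x_j}A_{ij}$. The vector $\varphi(u)$ and the symmetric matrix $A(u)$ are continuous, and $A(l)-A(k)$ is nonnegative definite for $l\ge k$. Scalar conservation laws correspond to $A\equiv0$.

\begin{definition}\label{def1}
We call $u\in L^\infty(\Pi)$ an entropy solution (e.s.) of (\ref{eq}) if $\cN(u)=0$ and $\cN(\max(u,k))\le0$ in $\D'(\Pi)$ for every $k\in\R$.
\end{definition}

These are just Kruzhkov's inequalities \cite{Kr}. The theory of the Cauchy problem, in which $\esslim_{t\to0}u(t,\cdot)=u_0$ in $L^1_{loc}(\R^n)$, imposes further requirements in two standard cases.
\begin{itemize}
\item In the \emph{isotropic case} $A(u)=g(u)\,\mathrm{Id}$ one requires $\nabla_xg(u)\in L^2_{loc}(\Pi)$, see \cite{Car}.
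\item In the \emph{Lipschitz case} $A'\in L^\infty(\R)$, let $b_r$ be the rows of $(A')^{1/2}$ and $B_r^f(u)=\int_0^uf(s)b_r(s)ds$. One requires that $\Div_xB^1_r(u)\in L^2_{loc}(\Pi)$, that $\Div_xB_r^f(u)=f(u)\Div_xB_r^1(u)$ for continuous $f$, and that each convex entropy $\eta\in C^2$ be dissipated at least at the rate $\eta''(u)\sum_r(\Div_xB_r^1(u))^2$, see \cite{ChP1}.
\end{itemize}
Solutions of the Cauchy problem that meet these requirements will be called \emph{strong} e.s. Our convergence theorem uses only Definition~\ref{def1}.

For $n=1$, Panov \cite{Pa18} proved that a periodic strong e.s.\ converges to a traveling wave $v(x-ct)$, and that $\varphi(u)-cu$ and $g(u)$ are constant between the essential bounds of $v$. He had earlier treated one-dimensional conservation laws with periodic \cite{PaMZM} and almost periodic \cite{PaAP} data. For $n\ge2$ attention has centered on conditions under which a periodic solution decays to its mean value \cite{ChF,DV,ChP2,Daf}. The exact condition was found in \cite{PaNHM} for conservation laws and in \cite{PaJDE} for the Lipschitz case. For almost periodic data see \cite{PaJHDE,FL,PaLJM}. We know of no general description of the asymptotic state for $n\ge2$ when decay fails. We give one here, for a class of solutions much wider than the periodic one.

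Let $\R^n$ act on a standard probability space $(\Omega,\PP)$ by measure preserving maps $\omega\mapsto\omega+x$, measurably in $(\omega,x)$. We call $u\in L^\infty(\R_+\times\Omega)$ a \emph{homogeneous e.s.} if its realization $(t,x)\mapsto u(t,\omega+x)$ is an e.s.\ for a.e.\ $\omega$. Its mean value $I=\E u(t)$ does not depend on $t$. Periodic e.s.\ correspond to $\Omega=\T^n=\R^n/\Z^n$. A linear subspace $W\subset\R^n$ is \emph{ergodic} if every set invariant under the translations from $W$ has probability $0$ or $1$. On $\T^n$ this means that $W^\perp\cap\Z^n=\{0\}$.

We next attach a family of velocities to the equation. For an open interval $J$ put
$$
X(J)=\{\xi\in\R^n:\ \xi\cdot\varphi(u)\mbox{ is affine and }A(u)\xi\cdot\xi\mbox{ is constant on }J\},
$$
and $W(J)=X(J)^\perp$. Since $A$ is monotone, $A(u)\xi\cdot\xi$ is constant exactly when $A(u)\xi$ is, so $X(J)$ is a linear space. It increases as $J$ shrinks. Hence each $\lambda\in\R$ lies in an open interval $J_\lambda$ such that $X(J_\lambda)$ is the largest of the spaces $X(J)$, $J\ni\lambda$. We write $X(\lambda)=X(J_\lambda)$ and $W(\lambda)=W(J_\lambda)$, and define $c(\lambda)\in X(\lambda)$ by
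$$
\xi\cdot c(\lambda)=\frac{d}{du}\bigl(\xi\cdot\varphi(u)\bigr)\Big|_{u=\lambda}\qquad\forall\xi\in X(\lambda).
$$
The function $c(\lambda)$ is Borel and takes at most countably many values $c_j$ (Lemma~\ref{lemW}). For $v\in L^\infty(\Omega)$ we set
\begin{equation}\label{U}
U_v(t,\omega)=\sum_jp_j\bigl(v(\omega-c_jt)\bigr),\qquad p_j(u)=\int_0^u\one_{\{c(\lambda)=c_j\}}d\lambda .
\end{equation}
This series of traveling waves converges absolutely and uniformly, and $U_v(0)=v$.

\begin{definition}\label{def2}
A function $v\in L^\infty(\Omega)$ is \emph{admissible} if for every $\lambda\in\R$ there is a $W(\lambda)$-invariant set $F_\lambda$ with $\{v>\lambda\}\subset F_\lambda\subset\{v\ge\lambda\}$.
\end{definition}

Here and below, relations between subsets of $\Omega$ are understood modulo null sets. Admissibility says that $v-\lambda$ does not change sign along $W(\lambda)$. We write $\alpha(v)=\essinf v$ and $\beta(v)=\esssup v$.

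\begin{theorem}\label{thM}
For every homogeneous e.s.\ $u$ of (\ref{eq}) there is a unique admissible function $v$ such that
\begin{equation}\label{ass}
\esslim_{t\to+\infty}\Bigl(u(t,\omega)-\sum_jp_j\bigl(v(\omega-c_jt)\bigr)\Bigr)=0\ \mbox{ in }L^1(\Omega).
\end{equation}
Its mean value is $I$. If $v$ is not constant, then the space $W\bigl((\alpha(v),\beta(v))\bigr)$ is not ergodic.

Conversely, every admissible $v$ occurs: $U_v$ is a homogeneous e.s.\ with initial function $v$, and it is strong in the isotropic and Lipschitz cases.
\end{theorem}

\begin{corollary}\label{cor1}
If $u$ is periodic and $v$ is not constant, then there are $\xi\in\Z^n\setminus\{0\}$ and $\tau\in\R$ such that $\xi\cdot\varphi(u)-\tau u$ and $A(u)\xi\cdot\xi$ are constant on the whole segment $[\alpha(v),\beta(v)]$. Moreover, $\xi\cdot c_j=\tau$ for every nonconstant wave in (\ref{ass}).
\end{corollary}

\begin{corollary}\label{cor2}
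Suppose that all one-dimensional subspaces are ergodic, as happens for mixing actions in any dimension and for ergodic actions when $n=1$. Then the sum in (\ref{ass}) is a single wave $v(\omega-ct)$, and $\varphi(u)-cu$, $A(u)$ are constant on $[\alpha(v),\beta(v)]$.
\end{corollary}

\begin{corollary}\label{cor3}
All homogeneous e.s.\ with mean value $I$ converge to $I$ in $L^1(\Omega)$ if and only if $W(I)$ is ergodic.
\end{corollary}

For $\Omega=\T^1$, Corollary~\ref{cor2} gives the main theorem of \cite{Pa18}. For $\Omega=\T^n$, Corollary~\ref{cor3} gives the theorem of \cite{PaJDE}, now for continuous $A$ and for a weaker notion of solution. The single-wave conclusion of \cite{Pa18} is false on $\T^n$ for $n\ge2$. Theorem~\ref{th1w} says exactly when it survives, and Example~\ref{ex} requires infinitely many waves although the flux is smooth. In the isotropic and Lipschitz cases we also show that each $u_0\in L^\infty(\Omega)$ generates a homogeneous e.s., that the map $u_0\mapsto v$ is an $L^1$-contraction, and that the resolution holds for Besicovitch almost periodic data (Theorems~\ref{thC} and~\ref{thAP}). Only these last two theorems rely on the existing theory of (\ref{eq}).

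Orbits need not be precompact in $L^1(\Omega)$, so we prove directly that almost every set $\{u(t)>\lambda\}$ converges in the frame moving with velocity $c(\lambda)$. Localization by truncations of $u$, which are then compared with the indicator of a level set, is borrowed from Panov's work with H-measures, see \cite{PaNHM,PaJDE}. Division by a damped symbol is familiar from velocity averaging \cite{LPT,ChP2}. We combine these with Auerbach's choice of a basis of maximal determinant. This gives an estimate whose constant does not depend on the truncation interval, however rough or degenerate the equation is there.

\section{Preliminaries}

\begin{lemma}\label{lemW}
If $\mu,k,l\in J_\lambda$, then $W(\lambda)$ contains the space $W(\mu)$, the vectors $c(\mu)-c(\lambda)$ and $\varphi(l)-\varphi(k)-(l-k)c(\lambda)$, and the range of $A(l)-A(k)$. The function $c$ is Borel and has at most countably many values.
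\end{lemma}

\begin{proof}
Let $\xi\in X(\lambda)$. On $J_\lambda$ the function $\xi\cdot\varphi$ has slope $\xi\cdot c(\lambda)$ and $A\xi$ is constant. In particular, $\xi\in X(\mu)$ and $\xi\cdot c(\mu)=\xi\cdot c(\lambda)$. This gives the first assertion. It also shows that $\dim X(\lambda)$ is lower semicontinuous, so the sets $\{\lambda:\dim X(\lambda)=d\}$ are Borel. If $\lambda$ and $\mu\in J_\lambda$ belong to the same such set, then $X(\mu)=X(\lambda)$ and $c(\mu)-c(\lambda)\in X(\lambda)\cap W(\lambda)=\{0\}$. Each of these sets is covered by countably many of the intervals $J_\lambda$ around its points, and the second assertion follows.
\end{proof}

We recall some standard facts about the action. Translations are strongly continuous in $L^1(\Omega)$ and $L^2(\Omega)$. For a subspace $W$ let $P_W$ be the conditional expectation with respect to the $W$-invariant sets. It commutes with all translations. Its kernel in $L^2(\Omega)$ is the closed span of the differences $f(\cdot+h)-f$, $h\in W$. Further,
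\begin{equation}\label{sat}
E+h\subset E'\ \ \forall h\in W\quad\Longrightarrow\quad E\subset F\subset E'\mbox{ for some $W$-invariant }F.
\end{equation}
Indeed, take the union of the sets $E+h$ over a countable dense subgroup of $W$.

For $K\in L^1(\R\times W)$ and a function $f$ on $\R\times\Omega$ put
$$
K*f(t,\omega)=\int_{\R\times W}K(s,x)f(t-s,\omega-x)dsdx,\qquad\hat K(\zeta)=\int_{\R\times W} K(z)e^{-\mathrm{i}\zeta\cdot z}dz .
$$
Then
\begin{equation}\label{conv}
\|K*f\|_1\le\|K\|_1\|f\|_1,\qquad\|K*f\|_2^2=\int|\hat K|^2d\pi_f ,
\end{equation}
where $\pi_f$ is the spectral measure of $f\in L^2(\R\times\Omega)$ given by Bochner's theorem. Its mass is $\|f\|_2^2$. Likewise $\|K*f-f\|_2^2=\int|\hat K-1|^2d\pi_f$.

Let $u$ be a homogeneous e.s.\ and $M=\|u\|_\infty$. We denote by $S$ the set of Lebesgue points of the map $t\mapsto u(t)\in L^1(\Omega)$. It has full measure, and all limits as $t\to+\infty$ are taken along $S$. Fix $0\le\rho\in C_0^\infty((0,1)\times\R^n)$ with integral $1$, and for bounded $f$ set
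$$
f^\varepsilon(t,\omega)=\int\rho(s,x)f(t+\varepsilon s,\omega+\varepsilon x)dsdx .
$$
The realizations of $f^\varepsilon$ are smooth with bounded derivatives. We regard these derivatives, taken at $x=0$, as functions of $(t,\omega)$. A derivative along $W$ is a uniform limit of difference quotients, so $P_W$ annihilates it. For $t\in S$ and $\Phi\in C(\R)$ we have $\Phi(u)^\varepsilon(t)\to\Phi(u(t))$ in $L^1(\Omega)$ as $\varepsilon\to0$. We write
$$
\cN^\varepsilon(w)=\partial_tw^\varepsilon+\Div_x\varphi(w)^\varepsilon-D_x^2\cdot A(w)^\varepsilon,\qquad m_k^\varepsilon=-\cN^\varepsilon(\max(u,k)).
$$
By Definition~\ref{def1}, $\cN^\varepsilon(u)=0$ and $m_k^\varepsilon\ge0$.

\begin{lemma}\label{lemD}
The mean $\E u(t)$ is constant on $S$, and the distribution of $u(t)$ converges weakly, as $t\to+\infty$, to a probability measure $\nu$ on $[-M,M]$. For each $k$ there is a function $d_k(t_0)$, tending to $0$ as $t_0\to+\infty$, such that
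\begin{equation}\label{diss}
\int_{t_0}^\infty\E\,m_k^\varepsilon(t)dt\le d_k(t_0)\qquad\forall t_0\in S,\ \varepsilon>0 .
\end{equation}
\end{lemma}

\begin{proof}
Space derivatives have zero mean. Hence $\E u^\varepsilon(t)$ is constant, and $I_k^\varepsilon(t)=\E\max(u,k)^\varepsilon(t)$ has derivative $-\E m_k^\varepsilon\le0$. Letting $\varepsilon\to0$, we see that on $S$ the function $\E u(t)$ is constant and $I_k(t)=\E\max(u(t),k)$ is nonincreasing. Since $I^\varepsilon_k(t)$ is an average of $I_k$ over $(t,t+\varepsilon)$, inequality (\ref{diss}) holds with $d_k(t_0)=I_k(t_0)-I_k(+\infty)$. Finally, the functions $\max(\cdot,k)$ span a dense subspace of $C([-M,M])$, so the distributions converge.
\end{proof}

The next lemma inverts a damped system of operators with constant coefficients.

\begin{lemma}\label{lemK}
For $j=1,\dots,N$ let $s_j>0$, let $\ell_j$ be a real linear form, and let $q_j$ be a nonnegative quadratic form on a Euclidean space $Z$. Assume that $\zeta=0$ is the only common zero of all these forms. For $0<\gamma<1$ put
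$$
\sigma_j(\zeta)=\gamma s_j+\mathrm{i}\ell_j(\zeta)+q_j(\zeta),\qquad Q=\sum_j|\sigma_j|^2 .
$$
Then there are $\psi_m\in C_0^\infty(Z)$, with $0\le\psi_m\le1$ and $\psi_m\to1$ pointwise as $m\to\infty$, such that the Schwartz functions $K_j^m$ defined by $\hat K_j^m=\psi_m\bar\sigma_j/Q$ satisfy
\begin{equation}\label{ker}
\|K_j^m\|_1\le C\gamma^{-1},\qquad\|K_j^m(\cdot+h)-K_j^m\|_1\le C(1+|h|)\gamma^{-1/2}.
\end{equation}
The constant $C$ does not depend on $\gamma$, $m$, or $h\in Z$.
\end{lemma}

\begin{proof}
For $r>0$ define a Euclidean norm by
$$
|\zeta|_r^2=\sum_j\bigl(r^{-2}\ell_j(\zeta)^2+r^{-1}q_j(\zeta)\bigr),\quad\mbox{so that}\quad 2|\zeta|_r^2\le|\zeta|_{r/2}^2\le4|\zeta|_r^2 .
$$
Take a smooth $\psi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\psi_m(\zeta)=\psi(|\zeta|^2_{2^m\gamma})$ for $m\ge0$, and $\psi_{-1}=0$. Fix $j$ and $m\ge0$, let $r=2^m\gamma$, and define $\phi$ by $\hat\phi=(\psi_m-\psi_{m-1})\bar\sigma_j/Q$.

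On the support of $\hat\phi$ we have $|\zeta|_r^2\le2$, and $Q/r^2$ is bounded below by a positive constant independent of $\gamma$ and $m$. For $m=0$ this follows from $|\sigma_1|\ge\gamma s_1$. For $m\ge1$ it follows from
$$
1/4\le|\zeta|_r^2\le\sum_i\bigl(|\sigma_i/r|^2+|\sigma_i/r|\bigr).
$$
In coordinates orthonormal for $|\cdot|_r$, the polynomials $\sigma_i/r$ and $|\zeta|^2_{r/2}$ have uniformly bounded coefficients, because $\gamma\le r$, $|\ell_i|/r\le|\zeta|_r$ and $0\le q_i/r\le|\zeta|_r^2$. In these coordinates, therefore, $r\hat\phi$ is supported in a fixed ball and its derivatives of each order are uniformly bounded. A linear change of variables in a symbol does not alter the $L^1$-norm of its inverse Fourier transform. Hence $\|\phi\|_1\le C/r$.

If $r\le1$, then $|\zeta|_1\le r^{1/2}|\zeta|_r$, so $|h\cdot\zeta|\le C|h|r^{1/2}|\zeta|_r$. The same argument applied to $(h\cdot\zeta)\hat\phi$ gives $\|h\cdot\nabla\phi\|_1\le C|h|r^{-1/2}$. Using this bound for $r\le1$ and the previous one for $r>1$, we get $\|\phi(\cdot+h)-\phi\|_1\le C(1+|h|)r^{-1/2}$. Summation over $r=\gamma,2\gamma,\dots,2^m\gamma$ yields (\ref{ker}).
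\end{proof}

\section{Main results}

Let $u$ be a homogeneous e.s., let $\nu$ be its limit distribution, and put $G=\{\lambda\in\R:\nu(\{\lambda\})=0\}$. The complement of $G$ is at most countable.

\begin{proposition}\label{pro1}
For each $\lambda\in G$ there is a $W(\lambda)$-invariant set $E_\lambda$ such that
\begin{equation}\label{lev}
\lim_{t\to+\infty}\PP\bigl(\{u(t)>\lambda\}\,\triangle\,(E_\lambda+c(\lambda)t)\bigr)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Replace $u$ by $u(t,\omega+c(\lambda)t)$ and $\varphi(u)$ by $\varphi(u)-c(\lambda)u$. This does not change $S$, $\nu$ or $W(\lambda)$, so we may assume $c(\lambda)=0$. Write $W=W(\lambda)$, $P=P_W$, $P^\perp=1-P$. Choose $a<\lambda<b$ in $J_\lambda$ and subtract constants so that $\varphi(a)=0$ and $A(a)=0$. By Lemma~\ref{lemW}, for $k\in[a,b]$ the vector $\varphi(k)$ and the range of $A(k)$ lie in $W$. For such $k$ put
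$$
w_k=\min(k,\max(u,a)),\qquad\theta=\frac{w_b-a}{b-a}\in[0,1].
$$
Since $\Phi(w_k)=\Phi(\max(u,a))-\Phi(\max(u,k))+\Phi(k)$ for any function $\Phi$, we have
\begin{equation}\label{trunc}
\cN^\varepsilon(w_k)=m_k^\varepsilon-m_a^\varepsilon .
\end{equation}
All space derivatives on the left-hand side are taken along $W$.

\emph{Step 1: the invariant part of $\theta$.} Applying $P$ to (\ref{trunc}) gives $\partial_tPw_b^\varepsilon=P(m_b^\varepsilon-m_a^\varepsilon)$. We integrate in time, use (\ref{diss}), and let $\varepsilon\to0$. For $t>t_0$ in $S$ this gives
$$
(b-a)\|P\theta(t)-P\theta(t_0)\|_1\le d_a(t_0)+d_b(t_0).
$$
Thus $P\theta(t)$ converges in $L^1(\Omega)$, and by boundedness in $L^2(\Omega)$, to a $W$-invariant function $\bar\theta$. By Lemma~\ref{lemD} the norm $\|\theta(t)\|_2$ also converges. Hence the limit
$$
L=\lim_{t\to+\infty}\|P^\perp\theta(t)\|_2^2
$$
exists. In the next two steps we prove that
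\begin{equation}\label{key}
L\le2(n+1)^4\,\nu([a,b])^{1/2}.
\end{equation}
If $W=\{0\}$ then $L=0$, so assume $W\ne\{0\}$.

\emph{Step 2: choice of a basis.} The operators
$$
\cL_k=(k-a)\partial_t+\varphi(k)\cdot\nabla_x-A(k)\cdot D_x^2,\qquad k\in[a,b],
$$
on $Z=\R\times W$ depend continuously on $k$ and span a real vector space of dimension $N\le(n+1)^2$. Fix a determinant on this space and choose $k_1,\dots,k_N\in[a,b]$ maximizing $|\det(\cL_{k_1},\dots,\cL_{k_N})|$. By Cramer's rule,
\begin{equation}\label{basis}
\cL_k=\sum_{j=1}^Ne_j(k)\cL_{k_j},\qquad|e_j|\le1,\quad e_j(k_i)=\delta_{ij},\quad e_j(a)=0,
\end{equation}
with continuous functions $e_j$. Since $\cL_a=0$, the numbers $s_j=k_j-a$ are positive. Comparing coefficients in (\ref{basis}), we find
\begin{equation}\label{sys}
\cN^\varepsilon(w_{k_i})=\sum_j\cL_{k_j}\bigl[e_j(w_{k_i})^\varepsilon\bigr],\qquad w_{k_i}-a=\sum_js_je_j(w_{k_i}).
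\end{equation}
The function $e_j(w_{k_i})$ equals $0$ where $u\le a$ and $\delta_{ij}$ where $u\ge b$. Therefore
\begin{equation}\label{rem}
e_j(w_{k_i})=\delta_{ij}\theta+R_{ij},\qquad|R_{ij}|\le2\cdot\one_{\{a<u<b\}}.
\end{equation}

For $\zeta=(\tau,\xi)\in Z$ let $\ell_j(\zeta)=s_j\tau+\varphi(k_j)\cdot\xi$ and $q_j(\zeta)=A(k_j)\xi\cdot\xi\ge0$. Suppose that all these forms vanish at $\zeta$. By (\ref{basis}), $(k-a)\tau+\varphi(k)\cdot\xi=0$ and $A(k)\xi\cdot\xi=0$ for all $k\in[a,b]$. Then $\xi\in X(\lambda)\cap W$, so $\xi=0$ and $\tau=0$. Hence Lemma~\ref{lemK} applies, and $\sigma_j$ is the symbol of $\cL_{k_j}+\gamma s_j$.

\emph{Step 3: the estimate.} Fix $t_0\in S$ and $\gamma\in(0,1)$. We set $f^\circ=e^{-\gamma(t-t_0)}\one_{\{t>t_0\}}f^\varepsilon$, a function on $\R\times\Omega$. By (\ref{trunc}) and (\ref{sys}), the realizations satisfy, as tempered distributions on $Z$,
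\begin{equation}\label{damp}
\sum_j(\cL_{k_j}+\gamma s_j)\bigl[e_j(w_{k_i})^\circ\bigr]=z_i+\delta(t-t_0)f_{i,\varepsilon},
\end{equation}
where
$$
z_i=e^{-\gamma(t-t_0)}\one_{\{t>t_0\}}(m^\varepsilon_{k_i}-m^\varepsilon_a),\qquad f_{i,\varepsilon}=w_{k_i}^\varepsilon(t_0)-a .
$$
By (\ref{diss}), $\|z_i\|_1\le d_{k_i}(t_0)+d_a(t_0)$. Convolve (\ref{damp}) with $K_i^m$, sum over $i$, and insert (\ref{rem}). Since $\sum_i\sigma_i\hat K_i^m=\psi_m$, the result is
\begin{equation}\label{id}
K^m*\theta^\circ=-\sum_{i,j}K^m_{ij}*R_{ij}^\circ+\sum_iK_i^m*z_i+\sum_iH_i^mf_{i,\varepsilon}.
\end{equation}
Here $\hat K^m=\psi_m$, $\hat K_{ij}^m=\psi_m\bar\sigma_i\sigma_j/Q$, and
$$
H_i^mf(t,\omega)=\int_WK_i^m(t-t_0,x)f(\omega-x)dx .
$$
Note that $|\hat K^m_{ij}|\le1$.

Consider the seminorm $\Gamma_\gamma(f)=\gamma\sup_{i,m}\|H_i^mf\|_{L^1(\R\times\Omega)}$. By (\ref{ker}),
$$
\Gamma_\gamma(f)\le C\|f\|_1,\qquad\Gamma_\gamma\bigl(f(\cdot+h)-f\bigr)\le C(1+|h|)\gamma^{1/2}\|f\|_1\quad(h\in W).
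$$
Such differences span a dense subspace of $\ker P$. Consequently,
\begin{equation}\label{erg}
\lim_{\gamma\to0}\Gamma_\gamma(P^\perp f)=0\qquad\forall f\in L^2(\Omega).
\end{equation}

Take the scalar product of (\ref{id}) with $2\gamma P^\perp\theta^\circ$ in $L^2(\R\times\Omega)$. We have $|P^\perp\theta^\circ|\le1$ and $\|P^\perp\theta^\circ\|_2^2\le1/(2\gamma)$, and $P^\perp$ commutes with $H_i^m$. Also $K^m*\theta^\circ\to\theta^\circ$ in $L^2$ as $m\to\infty$. With (\ref{conv}) we obtain
\begin{align*}
2\gamma\|P^\perp\theta^\circ\|_2^2\le{}&\sum_{i,j}\bigl(2\gamma\|R_{ij}^\circ\|_2^2\bigr)^{1/2}+2C\sum_i\bigl(d_{k_i}(t_0)+d_a(t_0)\bigr)\\
&+2\sum_i\Gamma_\gamma(P^\perp f_{i,\varepsilon}).
\end{align*}
Let $\varepsilon\to0$ and write $\langle y\rangle_\gamma=2\gamma\int_{t_0}^\infty e^{-2\gamma(t-t_0)}y(t)dt$. In view of (\ref{rem}),
\begin{align*}
\bigl\langle\|P^\perp\theta\|_2^2\bigr\rangle_\gamma\le{}&2N^2\bigl\langle\PP(a<u<b)\bigr\rangle_\gamma^{1/2}+2C\sum_i\bigl(d_{k_i}(t_0)+d_a(t_0)\bigr)\\
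&+2\sum_i\Gamma_\gamma\bigl(P^\perp w_{k_i}(t_0)\bigr).
\end{align*}
Now let $\gamma\to0$. The left-hand side tends to $L$, and the last sum tends to $0$ by (\ref{erg}). Weak convergence of the distributions gives $\limsup_{t\to+\infty}\PP(a<u(t)<b)\le\nu([a,b])$. Hence
$$
L\le2N^2\nu([a,b])^{1/2}+2C\sum_i\bigl(d_{k_i}(t_0)+d_a(t_0)\bigr).
$$
The constant $C$ depends on $a$ and $b$ but not on $t_0$. Letting $t_0\to+\infty$ proves (\ref{key}).

\emph{Step 4: shrinking the interval.} Since $|\one_{\{u>\lambda\}}-\theta|\le\one_{\{a<u<b\}}$, Step 1 and (\ref{key}) give
$$
\limsup_{t\to+\infty}\|\one_{\{u(t)>\lambda\}}-\bar\theta\|_2\le\nu([a,b])^{1/2}+\sqrt2\,(n+1)^2\nu([a,b])^{1/4}.
$$
As $\lambda\in G$, the right-hand side tends to $0$ when $[a,b]$ shrinks to $\lambda$. So $\one_{\{u(t)>\lambda\}}$ is a Cauchy family in $L^2(\Omega)$ as $t\to+\infty$. Its limit is the indicator of a set $E_\lambda$. This indicator is also a limit of the $W$-invariant functions $\bar\theta$, so it is $W$-invariant.
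\end{proof}

The sets $\{u(t)>\lambda\}$ stay nested while they move with different velocities. This has the following consequence.

\begin{lemma}\label{lemC}
The sets $E_\lambda$, $\lambda\in G$, decrease as $\lambda$ increases. Every open interval $J$ contains points $\lambda\le\mu$ of $G$ such that $E_\mu+h\subset E_\lambda$ for all $h\in W(J)$.
\end{lemma}

\begin{proof}
Let $\lambda<\mu$ belong to $G$ and put $e=c(\mu)-c(\lambda)$. By (\ref{lev}), $\PP((E_\mu+te)\setminus E_\lambda)\to0$. Average in $t$ and apply the mean ergodic theorem. We find that $f=P_{\R e}\one_{E_\mu}$ vanishes outside $E_\lambda$. The set $\{f>0\}$ is $\R e$-invariant and contains $E_\mu$. Thus
\begin{equation}\label{nest}
E_\mu+s\bigl(c(\mu)-c(\lambda)\bigr)\subset E_\lambda\qquad\forall s\in\R .
\end{equation}
The case $s=0$ is the first assertion.

Let $V$ be the span of all spaces $W(\lambda)$ and vectors $c(\mu)-c(\lambda)$ with $\lambda,\mu\in J\cap G$. As $V$ has finite dimension, there are $\lambda_0<\dots<\lambda_m$ in $J\cap G$ such that
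$$
V=W(\lambda_m)+\R\bigl(c(\lambda_m)-c(\lambda_{m-1})\bigr)+W(\lambda_{m-1})+\dots+\R\bigl(c(\lambda_1)-c(\lambda_0)\bigr)+W(\lambda_0).
$$
Decompose $h\in V$ accordingly and apply the summands in this order. By (\ref{nest}) and the invariance of the sets $E_{\lambda_i}$, we get $E_{\lambda_m}+h\subset E_{\lambda_0}$.

It remains to check that $W(J)\subset V$. Let $\xi\perp V$. For $\lambda\in J\cap G$ we have $\xi\in X(\lambda)$, and $\tau=\xi\cdot c(\lambda)$ does not depend on $\lambda$. The continuous functions $\xi\cdot\varphi(u)-\tau u$ and $A(u)\xi\cdot\xi$ are therefore constant near each point of $J\cap G$. They take at most countably many values on $J$, so they are constant on $J$. Hence $\xi\in X(J)$.
\end{proof}

We turn to the functions $U_v$. If $|v|\le M$, then (\ref{U}) can be rewritten as
\begin{equation}\label{cake}
U_v(t)=-M+\int_{-M}^M\one_{\{v>\lambda\}+c(\lambda)t}\,d\lambda .
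\end{equation}

\begin{proposition}\label{pro2}
If $v$ is admissible, then $U_v$ is a homogeneous e.s.\ with initial function $v$, and it is strong in the isotropic and Lipschitz cases. For admissible $v_1,v_2$ and all $t$,
\begin{equation}\label{iso}
\|U_{v_1}(t)-U_{v_2}(t)\|_1=\|v_1-v_2\|_1 .
\end{equation}
\end{proposition}

\begin{proof}
The sets $F_\lambda$ of Definition~\ref{def2} decrease in $\lambda$, and $F_\lambda=\{v>\lambda\}$ for all but countably many $\lambda$. Put $F_\lambda(t)=F_\lambda+c(\lambda)t$. By Lemma~\ref{lemW}, $F_\lambda(t)=F_\lambda+c(\mu)t$ whenever $\mu\in J_\lambda$. By Cousin's lemma, any segment has arbitrarily fine partitions $k_0<\dots<k_m$ with tags $\lambda_i\in[k_{i-1},k_i]\subset J_{\lambda_i}$. For such a partition,
$$
F_{k_i}(t)\subset F_{\lambda_i}(t)\subset F_{k_{i-1}}(t).
$$
Hence $F_\lambda(t)$ decreases in $\lambda$. By (\ref{cake}), $\{U_v(t)>\lambda\}\subset F_\lambda(t)\subset\{U_v(t)\ge\lambda\}$. So $\{U_v(t)>\lambda\}=\{v>\lambda\}+c(\lambda)t$ for a.e.\ $\lambda$. Now (\ref{iso}) follows from the identity $\|f_1-f_2\|_1=\int\PP(\{f_1>\lambda\}\triangle\{f_2>\lambda\})d\lambda$.

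Take $M>\|v\|_\infty$ and a tagged partition of $[-M,M]$ as above. Put
$$
\chi_i(t)=\one_{F_{\lambda_i}(t)},\qquad\tilde U=k_0+\sum_i(k_i-k_{i-1})\chi_i .
$$
Then $|\tilde U-U_v|$ does not exceed the mesh of the partition. Since $\chi_1\ge\dots\ge\chi_m$, for any function $\Phi$
\begin{equation}\label{step}
\Phi(\tilde U)=\Phi(k_0)+\sum_i\bigl(\Phi(k_i)-\Phi(k_{i-1})\bigr)\chi_i .
\end{equation}
Fix $k\in\R$ and let $l_i=\max(k_i,k)$. By (\ref{step}), $\cN(\max(\tilde U,k))$ is the sum of the terms
$$
\bigl[(l_i-l_{i-1})\partial_t+(\varphi(l_i)-\varphi(l_{i-1}))\cdot\nabla_x-(A(l_i)-A(l_{i-1}))\cdot D_x^2\bigr]\chi_i .
$$
Either $l_{i-1}=l_i$, or both numbers lie in $J_{\lambda_i}$. Almost every realization of $\chi_i$ is annihilated by $\partial_t+c(\lambda_i)\cdot\nabla_x$ and by derivatives along $W(\lambda_i)$. By Lemma~\ref{lemW}, every term vanishes. Letting the mesh tend to zero along a sequence, we get $\cN(\max(U_v,k))=0$ for all $k$, almost surely. Thus $U_v$ is a homogeneous e.s. By (\ref{U}), its realizations are continuous in $t$ with values in $L^1_{loc}(\R^n)$, so the initial function is attained.

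The same use of (\ref{step}) shows that $\Div_xB(U_v)=0$ for every $B\in C(\R,\R^n)$ whose increments on each $J_\lambda$ lie in $W(\lambda)$. In the isotropic case we take for $B$ the columns of $A$ and obtain $\nabla_xg(U_v)=0$. In the Lipschitz case $(A')^{1/2}\xi=0$ a.e.\ on $J_\lambda$ for $\xi\in X(\lambda)$, so we may take $B=B_r^f$. Then the chain rule is trivial and the required dissipation rate is zero. The inequality for an entropy $\eta$ follows on integrating $\cN(\max(U_v,k))=0$ against $\eta''(k)dk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thM}]
By (\ref{lev}), $\PP(E_\lambda)=\nu((\lambda,\infty))$ for $\lambda\in G$. Take a countable dense set $G_0\subset G$ and define $v(\omega)=\sup\{\lambda\in G_0:\omega\in E_\lambda\}$. Since the sets $E_\lambda$ decrease, $v$ has distribution $\nu$, and $\{v>\lambda\}=E_\lambda$ for $\lambda\in G$. In particular, $|v|\le M$ and $\E v=I$. By (\ref{cake}),
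$$
\|u(t)-U_v(t)\|_1\le\int_{-M}^M\PP\bigl(\{u(t)>\lambda\}\,\triangle\,(\{v>\lambda\}+c(\lambda)t)\bigr)d\lambda .
$$
Relation (\ref{ass}) follows from Proposition~\ref{pro1} by dominated convergence.

Let $\lambda\in\R$ and apply Lemma~\ref{lemC} to $J=(\lambda-\delta,\lambda+\delta)$. Since $W(\lambda)\subset W(J)$, we have $\{v>\lambda+\delta\}+h\subset\{v>\lambda-\delta\}$ for $h\in W(\lambda)$. As $\delta\to0$ this gives $\{v>\lambda\}+h\subset\{v\ge\lambda\}$. By (\ref{sat}), $v$ is admissible. Its uniqueness follows from (\ref{iso}).

If $v$ is not constant, apply Lemma~\ref{lemC} and (\ref{sat}) to $J=(\alpha(v),\beta(v))$. We obtain a $W(J)$-invariant set $F$ with $\{v>\mu\}\subset F\subset\{v>\lambda\}$ for some $\lambda,\mu\in J$. Then $0<\PP(F)<1$, so $W(J)$ is not ergodic. The converse statement is contained in Proposition~\ref{pro2}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor1}--\ref{cor3}]
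Suppose that $v$ is not constant and put $J=(\alpha(v),\beta(v))$. Then $I\in J$ and $W(J)$ is not ergodic. On $\T^n$ this means that $X(J)$ contains a nonzero integer vector. Moreover, $p_j(v)$ is constant unless $c_j=c(\lambda)$ for some $\lambda\in J$. This proves Corollary~\ref{cor1}.

Under the hypothesis of Corollary~\ref{cor2} we must have $W(J)=\{0\}$. Then $\varphi$ is affine on $J$, while $A$ and $c(\lambda)$ are constant there, and (\ref{cake}) gives $U_v=v(\omega-ct)$. For constant $v$ the corollary is trivial.

If $W(I)$ is ergodic, then so is $W(J)\supset W(I)$ for every $J\ni I$, and therefore $v\equiv I$. Otherwise take a $W(I)$-invariant set $F$ with $0<\PP(F)<1$. By Lemma~\ref{lemW}, the function $v=I+\delta(\one_F-\PP(F))$ is admissible when $\delta>0$ is so small that its values lie in $J_I$. By (\ref{iso}), the e.s.\ $U_v$ stays at a fixed positive distance from $I$.
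\end{proof}

We can now decide when the one-dimensional picture persists on a torus.

\begin{theorem}\label{th1w}
Fix $I\in\R$. Every periodic e.s.\ with mean value $I$ is asymptotic in $L^1(\T^n)$ to a single traveling wave if and only if, for each open interval $J\ni I$ with $X(J)\cap\Z^n\ne\{0\}$, the linear system
\begin{equation}\label{lin}
\xi\cdot c=\xi\cdot c(\lambda)\qquad(\lambda\in J,\ \xi\in X(\lambda)\cap\Z^n)
\end{equation}
has a solution $c\in\R^n$.
\end{theorem}

\begin{proof}
Assume the condition and let $v$ be a nonconstant profile. By Corollary~\ref{cor1} we may take $J=(\alpha(v),\beta(v))$. The Fourier spectrum of $\one_{F_\lambda}$ lies in $X(\lambda)\cap\Z^n$. Hence (\ref{lin}) gives $F_\lambda+c(\lambda)t=F_\lambda+ct$ for $\lambda\in J$, and $U_v=v(x-ct)$ by (\ref{cake}).

Suppose now that (\ref{lin}) is inconsistent for some $J$ as in the statement. Take $0\ne\xi_0\in X(J)\cap\Z^n$ and let $\tau_0$ be the slope of $\xi_0\cdot\varphi$ on $J$. Choose a finite inconsistent subsystem $\xi_i\cdot c=\tau_i$, $1\le i\le m$, where $\lambda_i\in J$, $0\ne\xi_i\in X(\lambda_i)\cap\Z^n$, and $\tau_i=\xi_i\cdot c(\lambda_i)$. Take $\delta>0$ with $[\lambda_i-\delta,\lambda_i+\delta]\subset J\cap J_{\lambda_i}$, and disjoint short arcs $Y_1,\dots,Y_m\subset\T^1$. With $y_i=\xi_i\cdot x-\tau_it$, define
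$$
u=\lambda_i+\delta\cos2\pi y_i\ \mbox{ if }y_0\in Y_i,\qquad u=I'\ \mbox{ if }y_0\notin\textstyle\bigcup_iY_i .
$$
If the arcs are short enough, we can choose $I'\in J$ so that $v=u(0,\cdot)$ has mean value $I$.

For $\lambda\notin J$ the set $\{u>\lambda\}$ is trivial. For $\lambda\in J$ it is determined by $y_0$ and by those $y_i$ for which $|\lambda-\lambda_i|\le\delta$. For these indices, and for $i=0$, we have $\xi_i\in X(\lambda)$ and $\tau_i=\xi_i\cdot c(\lambda)$. So $v$ is admissible and $u=U_v$ is an e.s.

The $L^1$-distance from $u(t)$ to a traveling wave of velocity $c$ is a Bohr almost periodic function of $t$. If it tends to zero, it vanishes identically, and then $u(t,x+ct)$ does not depend on $t$. Looking at the set $\{u=I'\}$ gives $\xi_0\cdot c=\tau_0$. Looking then at the strip $y_0\in Y_i$ gives $\xi_i\cdot c=\tau_i$ for each $i$, a contradiction.
\end{proof}

\begin{example}\label{ex}
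Let $n=2$, $A=0$ and $\varphi=(\phi(u),0)$. Choose $\phi\in C^\infty(\R)$ with pairwise distinct constant slopes $s_j$ on the segments $|u-2^{-j}|\le2^{-j-3}$, $j\ge1$. This is possible if $s_j\to0$ fast enough. Define on $\T^2$
$$
u=2^{-j}+2^{-j-3}\cos2\pi(x_1-s_jt)\quad\mbox{for }2^{-j}\le x_2<2^{1-j}.
$$
For each $x_2$ this is a classical solution of $u_t+\phi(u)_{x_1}=0$, so $u$ is an e.s. Its Fourier coefficient at the frequency $(1,0)$ is $\sum_j2^{-2j-4}e^{-2\pi\mathrm{i}s_jt}$. For a finite sum of traveling waves on $\T^2$ this coefficient is a trigonometric polynomial in $t$. The difference of the two is a nonzero almost periodic function and cannot tend to zero. Thus $u$ is not asymptotic to any finite sum of traveling waves.
\end{example}

We finish with the Cauchy problem in the isotropic and Lipschitz cases, where strong e.s.\ need not be unique if $n\ge2$. We use the following known facts. For the Lipschitz case see \cite{PaProp}, and for the isotropic case see \cite{Car,PaSub,PaCMFD}.
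\begin{itemize}
\item[(F1)] For each $u_0\in L^\infty(\R^n)$ there is a largest strong e.s. All strong e.s.\ satisfy $\|u\|_\infty\le\|u_0\|_\infty$.
\item[(F2)] If uniformly bounded strong e.s.\ and their initial functions converge in $L^1_{loc}$, then the limit is a strong e.s.\ with the limit initial function. (This is the usual passage to the limit in the integral entropy inequality, using the local $L^2$ bound on the diffusive terms; see \cite[Section 3.1]{PaProp} and \cite[Section 2]{PaSub}.)
\item[(F3)] Any two strong e.s.\ satisfy Kato's inequality
$$
\cN(\max(u_1,u_2))-\cN(\min(u_1,u_2))\le0\quad\mbox{in }\D'(\Pi).
$$
\end{itemize}
Let $\|f\|_\B$ be the upper limit, as $R\to\infty$, of the average of $|f|$ over the ball $|x|<R$. Test (F3) with $\chi(x/R)$, where $\chi$ is a smooth approximation of the indicator of the unit ball. The flux and diffusion terms contribute $O(tR^{n-1})$, and so
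\begin{equation}\label{mean}
\|u_1(t)-u_2(t)\|_\B\le\|u_{01}-u_{02}\|_\B\quad\mbox{for a.e. }t>0 .
\end{equation}
The next theorem extends the contraction property of the profile operator proved in \cite{Pa18}.

\begin{theorem}\label{thC}
In the isotropic and Lipschitz cases, each $u_0\in L^\infty(\Omega)$ is the initial function of exactly one homogeneous strong e.s. Let $Tu_0$ be its profile. Then $T$ is a retraction of $L^\infty(\Omega)$ onto the set of admissible functions, and
$$
\|Tu_{01}-Tu_{02}\|_1\le\|u_{01}-u_{02}\|_1 .
$$
\end{theorem}

\begin{proof}
Take a Borel representative of $u_0$ with $|u_0|\le M$, and let $u^\omega$ be the largest strong e.s.\ with initial function $u_0(\omega+\cdot)$. By maximality, $u^{\omega+y}(t,x)=u^\omega(t,x+y)$.

We check measurability in $\omega$. The balls of radius $M$ in $L^\infty(\R^n)$ and $L^\infty(\Pi)$ are Polish spaces in the $L^1_{loc}$ topology. By (F2), the pairs consisting of an initial function and one of its strong e.s.\ form a closed subset of their product. Let $0\le f\in L^1(\Pi)$ and $s\in\R$. The largest solution satisfies $\int uf>s$ if and only if some solution does. So the initial functions with this property form an analytic, hence universally measurable, set. Thus $\omega\mapsto\int u^\omega f$ is measurable.

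Define $u(t,\omega)$ as the upper limit, as $m\to\infty$, of the averages of $u^\omega$ over $(t,t+1/m)\times\{|x|<1/m\}$. These averages are continuous in $t$ and measurable in $\omega$, so $u$ is jointly measurable. By Lebesgue's differentiation theorem, $u(t,\omega+x)=u^\omega(t,x)$ for a.e.\ $(t,x)$. This proves existence.

By Wiener's ergodic theorem, $\E\|f(\omega+\cdot)\|_\B=\|f\|_1$ for $f\in L^\infty(\Omega)$. So (\ref{mean}) gives $\|u_1(t)-u_2(t)\|_1\le\|u_{01}-u_{02}\|_1$ for homogeneous strong e.s.\ and a.e.\ $t$. This proves uniqueness. Letting $t\to+\infty$ and using (\ref{ass}) and (\ref{iso}) gives the inequality for $T$. Finally, $Tv=v$ for admissible $v$ by Proposition~\ref{pro2}.
\end{proof}

For a countable subgroup $\Lambda\subset\R^n$, let $\B_\Lambda$ be the Besicovitch space, that is, the closure under $\|\cdot\|_\B$ of the span of $e^{2\pi\mathrm{i}\xi\cdot x}$, $\xi\in\Lambda$. Let $\Omega$ be the compact group dual to the discrete group $\Lambda$, with Haar measure and the natural action of $\R^n$. We use the classical isometry between $\B_\Lambda$ (modulo null elements) and $L^1(\Omega)$. It commutes with translations and with composition by Lipschitz functions. The bounds $\alpha(v),\beta(v)$ of $v\in\B_\Lambda$ are defined as those of its image.

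\begin{theorem}\label{thAP}
In the isotropic and Lipschitz cases, let $u$ be any strong e.s.\ with initial function $u_0\in\B_\Lambda\cap L^\infty(\R^n)$. Then there is $v\in\B_\Lambda\cap L^\infty(\R^n)$ such that
$$
\esslim_{t\to+\infty}\Bigl\|u(t,x)-\sum_jp_j\bigl(v(x-c_jt)\bigr)\Bigr\|_\B=0 .
$$
If $\alpha(v)<\beta(v)$, then $X\bigl((\alpha(v),\beta(v))\bigr)$ contains a nonzero element of $\Lambda$.
\end{theorem}

\begin{proof}
Let $\tilde u_0\in L^\infty(\Omega)$ be the image of $u_0$, and let $\tilde u$ be the solution given by Theorem~\ref{thC}. For $f\in L^\infty(\Omega)$ denote by $f_\omega$ its translate by the group element $\omega$. For a.e.\ $\omega$, the realization $x\mapsto f(\omega+x)$ belongs to $\B_\Lambda$ and has image $f_\omega$. This follows by applying the ergodic theorem to $|f-f_m|$, where $f_m\to f$ are trigonometric polynomials. Hence (\ref{mean}) gives, for a.e.\ $t$ and a.e.\ $\omega$,
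$$
\|u(t,\cdot)-\tilde u(t,\omega+\cdot)\|_\B\le\|\tilde u_0-(\tilde u_0)_\omega\|_1 .
$$
Let $\omega\to0$ within a set of full measure. We conclude that, for a.e.\ $t$, the function $u(t,\cdot)$ belongs to $\B_\Lambda$ and has image $\tilde u(t)$. The series (\ref{U}) converges uniformly, so the isometry carries (\ref{ass}) for $\tilde u$ to the required relation. The last assertion follows from Theorem~\ref{thM}, because a subspace $W$ is ergodic on $\Omega$ exactly when $W^\perp\cap\Lambda=\{0\}$.
\end{proof}

\end{document}
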